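# Exponential mixing of chains of colliding oscillators between thermal walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study chains of equal point masses that collide elastically, move in individual on-site potentials, and exchange energy with two thermal walls. The class contains the ding-a-ling and ding-dong models of heat conduction. We assume that the end particles are pressed against the walls, however weakly, and that the potentials satisfy a generic condition which holds in both models. For every length of the chain and every pair of temperatures we prove that there is a unique steady state, and that it attracts all initial distributions at a uniform exponential rate. Heat flows at a strictly positive rate from the hot wall to the cold one, its fluctuations are Gaussian, and the Green–Kubo formula holds.

## 1 Introduction

Much of the evidence that Fourier's law can arise from Newton's equations comes from chains of colliding oscillators. In the *ding-a-ling* model of Casati, Ford, Vivaldi and Visscher [5], harmonic oscillators alternate with free particles of the same mass, and neighbors interact by elastic collisions. It gave the first convincing numerical demonstration of normal heat conduction in a Hamiltonian system. In the *ding-dong* model of Prosen and Robnik [17] every particle is an oscillator. See [7, 14] for reviews. Simulations of these chains measure the heat flux in the steady state sustained by two reservoirs, and so take for granted that such a state exists, is unique, and is reached. Proving this for mechanical models is among the basic problems discussed in [3]. To our knowledge it has not been done for colliding oscillators.

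For smooth chains with Langevin-type baths there is a well-developed theory [4, 6, 8, 18]. There the noise reaches the interior because neighbors are permanently coupled by a non-degenerate force, which makes the generator hypoelliptic. For stochastic walls, Goldstein, Kipnis and Ianiro [10] treated particles with a class of smooth repulsive pair forces. Khanin and Yarmola [13] treated independent particles among thermostats, and Yarmola [19] treated particles that exchange energy through one rotating disk. In these three settings every particle has direct access to a reservoir.

A chain of colliding oscillators has neither feature. Only two particles ever touch a wall, and a group of interior oscillators can move for a long time without any contact with the rest. The flow is also singular: grazing and multiple collisions occur at every energy. A lower bound on transition probabilities must therefore hold uniformly near states at which the motion is not even well defined.

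In this paper we prove such a bound for general on-site potentials. Since the masses are equal, the chain can be viewed as a gas of *pulses* that pass through one another [12], the force on a pulse being determined by its rank. We show that the walls can take control of the pulses one at a time. Those already controlled are sent rapidly back and forth, which changes the ranks of the others and hence their effective potential. A maximum principle shows that switching among at most four such potentials always drives one more pulse to a wall. No hyperbolicity or ergodicity of the isolated chain is needed.

We assume that the end particles are pushed toward the walls. This holds, with no change to the Hamiltonian, if the chain ends with oscillators and the walls stand inside the two outermost lattice sites. If the end particles are free, as in [5], we add an arbitrarily small constant pressure. At exactly zero pressure our convergence estimate is false, and we leave the existence of a steady state in that case open. Our constants depend on the length of the chain, so we make no claim about Fourier's law itself.

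The model and the results are stated in Section 2. Existence and mixing are proved in Section 3, the main step being Subsection 3.4. The heat flux is studied in Section 4.

## 2 Settings

The system consists of $N\ge2$ particles of unit mass, with positions
$$0\le x_1\le\dots\le x_N\le L$$
and velocities $v_1,\dots,v_N$. Particle $i$ moves in a potential $U_i\in C^2([0,L])$ and feels the force $F_i=-U_i'$. Neighbors exchange velocities when they collide. The energy is $H=\sum_i\big(v_i^2/2+U_i(x_i)\big)$.

The walls at $0$ and $L$ have inverse temperatures $\beta_-$ and $\beta_+$. A particle that hits a wall is sent back at once with a new speed $s>0$, drawn independently of the past from the density
$$\rho_\pm(s)=\beta_\pm\, s\,e^{-\beta_\pm s^2/2}.$$

We make two assumptions.

**(A1)** $F_1<0$ on $[0,L]$, and $F_N(L)>0$.

**(A2)** There are no $x\in(0,L)$ and $k\in\{2,\dots,N-1\}$ for which both $F_k(x)=F_1(x)$ and $F_{k+1}(x)=F_2(x)$.

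Assumption (A2) only forbids two equations in one unknown to have a common root. In the following examples an *oscillator* is a particle with $F_i(x)=-\omega^2(x-a_i)$, and the sites $a_i$ increase strictly with $i$.

* *The ding-dong chain.* All particles are oscillators, with $a_1<0$ and $a_N>L$. Here $F_k(x)\neq F_1(x)$ for all $k\geq 2$, so (A2) holds.
* *The ding-a-ling chain ending with oscillators.* $N$ is odd, the odd particles are oscillators with $a_1<0$ and $a_N>L$, and the even particles are free. Again $F_k(x)\ne F_1(x)$.
* *The ding-a-ling chain ending with free particles.* $N$ is odd and the even particles are oscillators with arbitrary sites. The odd particles are free, except that $F_1=-f$ and $F_N=f$ for some $f>0$. If $F_k(x)=-f$ with $k\geq2$, then $k$ is even and $x>a_k\ge a_2$. Thus $F_2(x)<0\le F_{k+1}(x)$, and (A2) holds.
* *The one-dimensional Coulomb gas in an external field.* Here $F_i(x)=F(x)+e^2(2i-N-1)$, where $F\in C^1$ and $|F|<e^2(N-1)$.

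Let $\mathcal S$ be the set of *singular* states. These are the states in which two of the $N+1$ inequalities $0\le x_1\le\dots\le x_N\le L$ are equalities, or in which one is an equality and the corresponding relative velocity ($v_1$, $v_{i+1}-v_i$ or $v_N$) is zero. A trajectory is *regular* if it has finitely many collisions and wall hits in bounded time, and neither it nor its left limits meet $\mathcal S$. We take trajectories to be right-continuous.

Let $\Omega$ be the set of states from which the trajectory is almost surely regular for all time. This set is forward invariant, and the dynamics defines a strong Markov process $\Phi_t$ on it, with kernel $\mathcal P^t$. We write $\|\cdot\|$ for the total variation distance.

**Theorem 1.** *Assume (A1) and (A2), and let $\beta_\pm>0$ be arbitrary. The set $\Omega$ has full Lebesgue measure, and $\Phi_t$ has a unique invariant probability measure $\mu$. This measure is equivalent to Lebesgue measure, and $\int e^{\gamma H}d\mu<\infty$ for all $\gamma<\min(\beta_-,\beta_+)$. There are $C,c>0$ such that*
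$$\sup_{z\in\Omega}\|\mathcal P^t(z,\cdot)-\mu\|\le Ce^{-ct},\qquad t\ge0. \tag{1}$$

Let $Q_t$ be the heat delivered to the right wall during $(0,t]$. It is the sum of $(u^2-s^2)/2$ over the hits of that wall, where $u$ is the incoming speed and $s$ the emitted one. Put $\Delta=\beta_+-\beta_-$.

**Theorem 2.** *Under the same assumptions there are $J\in\mathbb R$ and $\sigma>0$ with the following properties.*

1. *For every initial distribution on $\Omega$, $(Q_n-nJ)/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$ as the integer $n$ tends to infinity.*
2. *$J$ has the sign of $\Delta$. In particular $J>0$ when the left wall is the hotter one.*
3. *For fixed $\beta_-$ we have $J/\Delta\to\sigma_0^2/2$ as $\Delta\to0$, where $\sigma_0$ is the value of $\sigma$ at $\Delta=0$.*

An assumption like (A1) is needed. If all the sites of a ding-dong chain lie in $(0,L)$, small oscillations never reach the walls, and there are infinitely many invariant measures. In the third example with $f=0$ and sites in $(0,L)$, give the oscillators small amplitudes, and place the free particles away from them with speeds at most $c/t$. Then $\mathcal P^t(z,\cdot)$ is a point mass, so (1) fails. This is the slow particle effect studied in [19].

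Theorem 1 is proved in Section 3 and Theorem 2 in Section 4.

## 3 Existence and Mixing

Throughout, $\beta_\pm$ range over a fixed compact subinterval of $(0,\infty)$, and constants are uniform in that range.

**Definition.** For $B,B'\subset\Omega$ we write $B\rightsquigarrow B'$ if there are $T,p>0$ such that, from every $z\in B$, the process visits $B'$ by time $T$ with probability at least $p$.

We will use Doeblin's theorem in the following form.

**Theorem 3** ([15, Ch. 16]). *Suppose that $\mathcal P^{T}(z,\cdot)\ge\eta\, m$ for all $z\in\Omega$, where $T,\eta>0$ and $m$ is a probability measure. Then there is a unique invariant probability measure $\mu$, and $\|\mathcal P^t(z,\cdot)-\mu\|\le(1-\eta)^{\lfloor t/T\rfloor}$.*

We introduce pulses in 3.1, and in 3.2 we reduce Theorem 1 to two lemmas and two propositions. These are proved in 3.3–3.5.

### 3.1 Pulses

Let two particles exchange labels, instead of velocities, when they collide. This produces $N$ paths in $[0,L]$, which we call *pulses*. A pulse at $x$ that is $r$-th from the left has acceleration $F_r(x)$, and its velocity jumps only when it hits a wall. The time between two consecutive wall hits of a pulse, or before its first hit, is a *flight*.

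Let $A=\max_i\sup|F_i|$. If $v$ and $v'$ are velocities of a pulse during one flight, then
$$|v^2-v'^2|\le 2AL. \tag{2}$$
Indeed, if the velocity keeps its sign in between, the work done is at most $AL$ in absolute value. If it vanishes in between, then both $v^2$ and $v'^2$ are at most $2AL$.

Call a pulse *fast* if its speed is at least $v_*=L+A+1$. A fast pulse hits a wall within time $1$. Let $\mathcal F_j\subset\Omega$ be the set of states with at least $j$ fast pulses.

A fast pulse can be guided by choosing the speeds with which it is emitted. A slow pulse may be trapped in the interior, and we can act on it only by changing its rank. Our aim is to use the fast pulses to make all the others fast.

### 3.2 Proof of existence

A *rule* assigns to each wall hit an interval of speeds, depending measurably on the earlier trajectory. The intervals must lie in a fixed compact subset of $(0,\infty)$ and have lengths bounded below. A trajectory *obeys* the rule if its emitted speeds fall in the assigned intervals.

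Let $\Sigma_t=\sum(1+s^2)$, the sum being over all speeds $s$ emitted during $(0,t]$.

**Lemma 1.** *(a) For every rule and every $T$, the probability of obeying the rule up to time $T$ is bounded below, uniformly in the initial state.*

*(b) For some $c>0$, $\sup_z\mathbb E_z e^{c\Sigma_1}<\infty$. For $0<\gamma<\min(\beta_-,\beta_+)$, $\sup_z\mathbb E_ze^{\gamma H(\Phi_1)}<\infty$.*

One rule will be used repeatedly. Given $S>0$, require all emitted speeds to lie in $[S',S'+1]$, where $S'^2=S^2+2AL$. By (2), every pulse that is fast initially then has speed at least $S$ from time $1$ on. We call this *boosting*.

Let $\nu$ be the Gibbs probability measure proportional to $e^{-\beta_-H}dx\,dv$, and let $R$ reverse all velocities. The next lemma contains a form of the exchange fluctuation identity [11].

**Lemma 2.** *We have $\nu(\Omega)=1$, and for measurable $\phi,\psi\ge0$,*
$$\mathbb E_\nu\big[e^{-\Delta Q_t}\psi(\Phi_0)\phi(\Phi_t)\big]=\mathbb E_\nu\big[\phi(R\Phi_0)\psi(R\Phi_t)\big]. \tag{3}$$

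**Proposition 1.** $\Omega\rightsquigarrow\mathcal F_N$.

**Proposition 2.** *There are $S,t_1,t_2,\eta>0$ and a nonempty bounded open set $O$ of states with the following property. If all speeds in $z\in\Omega$ are at least $S$, then*
$$\mathcal P^{t_1}(z,RO)>0\qquad\text{and}\qquad\mathcal P^{t_2}(z,\cdot)\ge\eta\,\mathrm{Leb}(\,\cdot\cap O).$$

**Proof of Theorem 1.** By Proposition 1, the process reaches $\mathcal F_N$ by some time $T$ with probability bounded below. Boosting from that moment until time $T+1$ makes all speeds at least $S$. Proposition 2 then gives $\eta'>0$ such that, for all $z\in\Omega$,
$$\mathcal P^{T+1+t_1}(z,RO)>0,\qquad \mathcal P^{T+1+t_2}(z,\cdot)\ge\eta'\,\mathrm{Leb}(\,\cdot\cap O). \tag{4}$$
Theorem 3 yields existence, uniqueness and (1). Lemma 1(b) and invariance give the moment bound.

By (3) with $\psi=1$, the measure $\nu\mathcal P^t$ is absolutely continuous. Hence so is its total variation limit $\mu$.

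Conversely, let $\mu(B)=0$ and $t=T+1+t_1$. Since $\mu$ is invariant and dominates $\eta'\mathrm{Leb}(\cdot\cap O)$, we have $\mathcal P^t(z,B)=0$ for almost every $z\in O$. By (3), $\mathbb P_\nu(\Phi_0\in RB,\ \Phi_t\in RO)=0$. The first part of (4) now gives $\nu(B)=0$. $\square$

### 3.3 Estimates for wall hits

**Proof of Lemma 1.** A flight that begins with an emitted speed in $[s_0,s_1]$ lasts at least
$$t_0=\min\Big\{2s_0/A,\ L\big/\sqrt{s_1^2+2AL}\Big\}.$$
So a trajectory that obeys a rule has a bounded number of hits up to time $T$. At each hit, the conditional probability of obeying is bounded below. This proves (a).

For (b), give pulse $i$ its own sequence $e_{i,1},e_{i,2},\dots$ of independent standard exponential variables. Emit it at its $k$-th hit with speed $(2e_{i,k}/\beta_\pm)^{1/2}$. If $e_{i,k}\in[1,2]$, the next flight lasts at least a fixed time $t_0$. The number of hits of pulse $i$ in $(0,1]$ is therefore at most $\kappa_i$, the index at which its sequence visits $[1,2]$ for the $(\lfloor1/t_0\rfloor+1)$-th time.

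The variables $\sum_{k\le\kappa_i}(1+e_{i,k})$ are independent. Each is a sum of a fixed number of compound geometric variables, and so has a finite exponential moment. This gives the first bound.

Let $\beta=\min(\beta_-,\beta_+)$. A pulse with no hit in $(0,1]$ has speed at most $L+A$ at time $1$. By (2), the velocity $v$ of pulse $i$ at time $1$ therefore always satisfies
$$e^{\gamma v^2/2}\le C\sum_{k\le\kappa_i}e^{\gamma e_{i,k}/\beta}.$$
The right sides are independent for different $i$, and they have finite means by Wald's identity. Taking their product gives the second bound. $\square$

**Proof of Lemma 2.** Consider a regular trajectory on $[0,t]$ from $z_0$ to $z_t$, with incoming speeds $u_k$ and emitted speeds $s_k$. It is determined by $(z_0,(s_k))$, and also by $(z_t,(u_k))$. We claim that
$$dz_0\prod_k s_k\,ds_k=dz_t\prod_k u_k\,du_k .$$
By subdividing time it suffices to treat a single hit, at time $\tau$, with the other particles in state $\hat z$. Hamiltonian motion with elastic collisions preserves volume. Hence $dz_0=u\,du\,d\tau\,d\hat z$ and $dz_t=s\,ds\,d\tau\,d\hat z$, which proves the claim.

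Let $\beta_k$ be the inverse temperature at the $k$-th hit. Since $H(z_t)-H(z_0)=\sum_k(s_k^2-u_k^2)/2$,
$$e^{-\Delta Q_t}\,e^{-\beta_-H(z_0)}\prod_k\beta_ke^{-\beta_ks_k^2/2}=e^{-\beta_-H(z_t)}\prod_k\beta_ke^{-\beta_ku_k^2/2}.$$
The right side is the weight of the time-reversed trajectory. This proves (3) with both expectations restricted to trajectories that are regular on $[0,t]$.

It remains to prove that $\nu(\Omega)=1$. Let $t_*$ be the time at which regularity first fails. The counting argument of Lemma 1(b) applies up to $t_*$. So on $\{t_*<\infty\}$ there are almost surely finitely many hits before $t_*$. All emission laws are equivalent, and we may therefore assume $\Delta=0$.

After the last of these hits, the positions and velocities of the pulses are Lipschitz in time, so they converge as $t\uparrow t_*$. The limit lies in $\mathcal S$. Otherwise at most one contact would occur at $t_*$, it would be transversal, and the motion would continue regularly. Hence, for small $\varepsilon$, the trajectory spends a time at least $c\varepsilon$ in the $\varepsilon$-neighborhood $\mathcal S_\varepsilon$ of $\mathcal S$ before $t_*$, with a random $c>0$.

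By the restricted form of (3), the expected time spent in $\mathcal S_\varepsilon$ before $\min(t_*,T)$ is at most $T\nu(\mathcal S_\varepsilon)$. This is $O(\varepsilon^2)$, because $\mathcal S$ lies in finitely many affine subspaces of codimension two. Dividing by $\varepsilon$ and using Fatou's lemma gives $\mathbb P_\nu(t_*<T)=0$ for every $T$. $\square$

### 3.4 All pulses become fast: proof of Proposition 1

Fix $f>0$ such that $F_1\le-f$ on $[0,L]$ and $F_N\ge f$ near $L$. Collisions can only decrease $v_1$, so $x_1''\le-f$ as a distribution until the left wall is hit. Such a function cannot stay in $[0,L]$ for longer than $T_0=\sqrt{8L/f}$. Hence the left wall is hit by time $T_0$, and $\Omega\rightsquigarrow\mathcal F_1$.

By the strong Markov property it remains to prove that
$$\mathcal F_j\rightsquigarrow\mathcal F_{j+1},\qquad 1\le j\le N-1. \tag{5}$$

Fix $j$ and put $n=N-j$. We single out $j$ fast pulses and call them *agents*. The other $n$ pulses are *residents*. Their state is written $\zeta=(q,\dot q)\in[0,L]^n\times\mathbb R^n$.

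Let $B(\zeta,\delta)$ be the set of states of $\Omega$ in which $j$ pulses have speed at least $1/\delta$ and the others, in some order, are within distance $\delta$ of $\zeta$. Call $\zeta$ *winning* if $B(\zeta,\delta)\rightsquigarrow\mathcal F_{j+1}$ for some $\delta>0$.

The winning states form an open set, which contains every $\zeta$ with a speed greater than $v_*$. So the set $K$ of states that are not winning is compact. On a neighborhood of any compact set of winning states, one choice of $\delta,T,p$ works. If $K$ is empty, this applies to the set of all $\zeta$ with speeds at most $v_*$, and boosting gives (5). **It therefore suffices to show that $K$ is empty.**

**Strategies.** Let $Z(t)=L\,\mathrm{dist}(t/\delta,2\mathbb Z)$. This path crosses the box in time $\delta$, and $L-Z(t)=Z(t+\delta)$. We use four strategies for the agents, labelled by $\alpha$.

* $\alpha=0$: all agents follow $Z$.
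* $\alpha=1$: one agent stays at $0$, and the others follow $Z$.
* $\alpha=2$: one agent stays at $L$, and the others follow $Z$.
* $\alpha=3$, only if $j\ge2$: one agent stays at $0$, one follows $L-Z$, and the others follow $Z$.

If the $r$-th resident from the left is at $x$ and has $b$ agents to its left, it feels the force $F_{r+b}(x)$. Write $\theta=x/L$ and $\vartheta=\min(\theta,1-\theta)$. Averaging over a period of $Z$ gives the Lipschitz forces
$$
\begin{aligned}
G^0_r&=(1-\theta)F_r+\theta F_{r+j},\\
G^1_r&=(1-\theta)F_{r+1}+\theta F_{r+j},\\
G^2_r&=(1-\theta)F_r+\theta F_{r+j-1},\\
G^3_r&=G^1_r+\vartheta\,(F_{r+2}-F_{r+1})+\vartheta\,(F_{r+j-1}-F_{r+j}).
\end{aligned} \tag{6}
$$
To check the last line, note that $b$ takes the values $1,\,2,\,j-1,\,j$ for the fractions of time $1-\theta-\vartheta,\ \vartheta,\ \vartheta,\ \theta-\vartheta$, respectively.

The averaged motion may pass through singular states and need not be unique, so we define it weakly. An *$A$-path* is a $C^1$ path $q(t)\in\mathbb R^n$ whose velocities $\dot q_i$ are $A$-Lipschitz. Let $y_1\le\dots\le y_n$ be the increasing rearrangement of $q$, and let $Y_r=y_1+\dots+y_r$. An *$\alpha$-motion* is an $A$-path in $[0,L]^n$ such that, as distributions,
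$$Y_r''\le\sum_{i\le r}G_i^\alpha(y_i),\qquad 1\le r\le n, \tag{7}$$
with equality on the open set of times at which $y_r<y_{r+1}$, and at all times if $r=n$. The $\alpha$-motions on $[0,h]$ with a given initial state form a compact, possibly empty, subset of $C^1$.

Call $(\zeta,\alpha,h)$ *admissible* if $\alpha=0$, or if every $A$-path starting from $\zeta$ stays in $(0,L)^n$ during $[0,h]$.

**Lemma 3.** *Let $(\zeta,\alpha,h)$ be admissible. For every small $\delta$ there is a rule such that the trajectories which start in $B(\zeta,\delta)$ and obey it on $[0,h]$ have the following properties.*

1. *If a resident hits a wall, the state just after the first such hit is in $\mathcal F_{j+1}$.*
2. *If no resident hits a wall, all agents have speed at least $1/\delta$ at time $h$.*
3. *Every sequence of trajectories of the second kind, with $\delta\to0$, has a subsequence along which the residents converge in $C^1$ to an $\alpha$-motion starting from $\zeta$.*

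The next lemma is a viability property of $K$, in the sense of [1].

**Lemma 4.** *If $\zeta\in K$ and $(\zeta,\alpha,h)$ is admissible, then some $\alpha$-motion on $[0,h]$ starts from $\zeta$ and ends in $K$.*

Choose functions $V_r^\alpha$ with $(V_r^\alpha)'=-G_r^\alpha$, and put
$$V^\alpha(y)=\sum_rV_r^\alpha(y_r),\qquad E^\alpha(\zeta)=\tfrac12|\dot q|^2+V^\alpha(y).$$

Given $\zeta$, order the residents by position, breaking ties by velocity. Let $y^*$ and $w$ be the resulting vectors of positions and velocities. A *cluster* is a maximal set of residents with the same position and the same velocity. Let $\mathcal C\subset\mathbb R^n$ be the closed convex cone of vectors that are nondecreasing within each cluster. Put $g^\alpha=(G^\alpha_r(y^*_r))_{r\le n}$, and let $b^\alpha$ be the nearest point to $g^\alpha$ in $\mathcal C$.

The second assertion below is a version of Gauss's principle for one-sided constraints [16].

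**Lemma 5.** *$E^\alpha$ is constant along $\alpha$-motions. Uniformly over the $\alpha$-motions on $[0,h]$ that start from $\zeta$,*
$$y(h)=y^*+hw+\tfrac12h^2b^\alpha+o(h^2)\qquad\text{as }h\to0 .$$

We prove these three lemmas at the end of the subsection.

**The set $K$ is empty.** Suppose that it is not. Let $K_0$ be the set of those $\zeta\in K$ that are the final state of an $A$-path of duration $1$ in $[0,L]^n$. This set is compact by the Arzelà–Ascoli theorem. It is nonempty by Lemma 4 with $\alpha=0$ and $h=1$. An $\alpha$-motion that starts in $K_0$ and ends in $K$ ends in $K_0$.

We first show that no state of $K_0$ has a resident at a wall. A resident at $0$ would have velocity at most $0$, since it arrived from inside the box. Along a $0$-motion starting from that state, (7) and $G_1^0(0)=F_1(0)<0$ would make $y_1$ strictly concave for small times, and hence negative. So no $0$-motion would exist, contrary to Lemma 4. At the right wall the argument is the same, since (7) gives $y_n''\ge G_n^0(y_n)$, and $G_n^0(L)=F_N(L)>0$.

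By compactness there is thus $h_0>0$ such that $(\zeta,\alpha,h)$ is admissible for all $\zeta\in K_0$, all strategies and all $h\le h_0$.

*Case $j=1$.* Here $G^2_1=F_1\le-f$. Apply Lemma 4 repeatedly with $\alpha=2$ and $h=h_0$, and concatenate the motions. At the junctions, $y_1=\min_i q_i$ can only have concave corners. We obtain a function $y_1:[0,\infty)\to[0,L]$ with $y_1''\le-f$, which is impossible.

*Case $j\ge2$.* Let $\bar E,\bar V,\bar g$ denote averages over the four strategies, and let $\zeta$ maximize $\bar E$ on $K_0$. For small $h$ and each $\alpha$, Lemma 4 gives an $\alpha$-motion from $\zeta$ to some $\zeta^\alpha\in K_0$. Let $y^\alpha$ be the vector of ordered positions in $\zeta^\alpha$. Since $E^\alpha$ is conserved,
$$0\ \ge\ \bar E(\zeta^\alpha)-\bar E(\zeta)=(\bar V-V^\alpha)(y^\alpha)-(\bar V-V^\alpha)(y^*).$$
Sum over $\alpha$. The function $\sum_\alpha(\bar V-V^\alpha)$ vanishes identically, so in the sum we may replace $y^*$ by $y^*+hw$. By Lemma 5,
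$$0\ \ge\ \frac{h^2}2\sum_\alpha\langle g^\alpha-\bar g,\,b^\alpha\rangle+o(h^2)
=\frac{h^2}8\sum_{\alpha<\alpha'}\langle g^\alpha-g^{\alpha'},\,b^\alpha-b^{\alpha'}\rangle+o(h^2).$$
Projection onto a closed convex set satisfies
$$\langle g^\alpha-g^{\alpha'},b^\alpha-b^{\alpha'}\rangle\ge|b^\alpha-b^{\alpha'}|^2.$$
Letting $h\to0$, we conclude that the four vectors $b^\alpha$ coincide.

Let the lowest cluster consist of $\ell$ residents at the point $x\in(0,L)$. The cone $\mathcal C$ contains the indicator vector of this cluster and its negative. Therefore $\sum_{r\le\ell}g_r^\alpha=\sum_{r\le\ell}b_r^\alpha$, and this sum does not depend on $\alpha$.

Put $D_i=F_{i+1}(x)+\dots+F_{i+\ell}(x)$ and compare the lines of (6), using $0<\theta<1$.

* Strategies $0$ and $1$ give $D_0=D_1$.
* Strategies $0$ and $2$ give $D_{j-1}=D_j$.
* Strategies $1$ and $3$ then give $D_1=D_2$.

Hence $F_{\ell+1}(x)=F_1(x)$ and $F_{\ell+2}(x)=F_2(x)$. Since $1\le\ell\le N-2$, this contradicts (A2). So $K$ is empty, and Proposition 1 follows. $\square$

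**Proof of Lemma 3: guiding the agents.** If a resident hits a wall, we require its new speed to lie in $[v_*,v_*+1]$. By admissibility, for small $\delta$ this can happen only when $\alpha=0$. For $\alpha\neq0$ the residents keep a fixed distance from the walls. Each agent has its first hit within time $O(\delta)$. We treat the agents as follows.

*Shuttling.* Suppose that an agent is to follow a time translate $\tilde Z$ of $Z$, and that it hits a wall at time $t$. Let $t'$ be the first time not before $t+\delta/2$ at which $\tilde Z$ is at the opposite wall. Require the emitted speed to lie in
$$\big[L/(t'-t),\ L/(t'-t)+1\big].$$
We have $\delta/2\le t'-t\le5\delta/2$, and the acceleration is bounded. So the agent arrives at time $t'+O(\delta^2)$. From then on it hits the same walls as $\tilde Z$, at the same times up to $O(\delta^2)$, and its speed is $L/\delta+O(1)$. The errors do not accumulate, because each flight is aimed afresh. In particular the agent stays within $O(\delta)$ of $\tilde Z$.

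*Parking.* Suppose that an agent is to stay at $0$. If it hits the right wall, require a speed in $[1/\delta,1/\delta+1]$. At the left wall require a speed in $[\delta,2\delta]$. We claim that each of these slow flights ends within time $\tau=5\delta/f$.

For that long the agent stays within $O(\delta^2)$ of the wall, in a zone that contains no resident. Every other agent has speed at least $c/\delta$ and enters this zone $O(1)$ times. So the parked agent has rank $1$ except for a total time $O(\delta^3)$. If the flight lasted time $\tau$, its final position would be at most
$$2\delta\tau-\tfrac12f\tau^2+O(\delta^4)=-\tfrac12\delta\tau+O(\delta^4)<0,$$
which proves the claim. Parking at $L$ is symmetric and uses $F_N\ge f$ near $L$.

Choose $C_0$ so that all these flights last less than $C_0\delta$. During $[h-C_0\delta,h]$, require instead that agents be emitted with speeds in $[2/\delta,2/\delta+1]$. Then property 2 follows from (2). Property 1 holds because for $\alpha=0$ the agents are fast at all times.

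We turn to property 3. The residents follow $A$-paths, so a subsequence converges in $C^1$. Before passing to the limit, let $k_i(t)$ be the number of agents to the left of $y_i(t)$. Then $Y_r''$ equals $\sum_{i\le r}F_{i+k_i}(y_i)$ plus negative point masses at the times when $y_r=y_{r+1}$.

Discard initial and final intervals of length $O(\delta)$. During one period of $Z$ each $y_i$ moves by $O(\delta)$, and the agents are within $O(\delta)$ of their prescribed paths. So, outside a fraction $O(\delta)$ of the period, $k_i$ is the number of prescribed paths to the left of the initial value of $y_i$. The average of $F_{i+k_i}(y_i)$ over the period is therefore $G_i^\alpha(y_i)+O(\delta)$.

The forces thus converge weakly to $G_i^\alpha(y_i)$, which gives (7). On a compact time interval where the limit has $y_r<y_{r+1}$, there are no point masses for small $\delta$, so equality holds. There are never any point masses for $r=n$. $\square$

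**Proof of Lemma 4: viability.** Suppose that the compact set of final states of $\alpha$-motions from $\zeta$ consists of winning states. It has an open neighborhood $\mathcal U$ on which one choice $\delta_0,T,p$ works. If there are no such motions, take $\mathcal U$ empty.

By property 3 of Lemma 3, for small enough $\delta\le\delta_0$ every obedient trajectory from $B(\zeta,\delta)$ with no resident hit has its residents in $\mathcal U$ at time $h$. By property 2, its agents then have speeds at least $1/\delta_0$. By property 1, every other obedient trajectory visits $\mathcal F_{j+1}$.

Lemma 1(a) and the Markov property now give $B(\zeta,\delta)\rightsquigarrow\mathcal F_{j+1}$. This contradicts $\zeta\in K$. $\square$

**Proof of Lemma 5: the initial acceleration.** We drop the index $\alpha$ and write $G(y)=(G_r(y_r))_r$. At all but countably many times, residents with the same position have the same velocity. Suppose that a maximal group of residents at one position occupies the ranks $r+1,\dots,r'$. By the equality case of (7), the sum of their accelerations is $\sum_{r<i\le r'}G_i(y_i)$. Multiplying by their common velocity and summing over the groups gives
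$$\frac{d}{dt}\tfrac12|\dot q|^2=\langle G(y),\dot y\rangle\quad\text{for almost every }t .$$
So $E$ is conserved.

For small $h$, different clusters remain separated and in their initial order during $(0,h]$. Put $\xi(t)=y(t)-y^*-tw$. Then $\xi(t)\in\mathcal C$, $\dot\xi=O(t)$ and $G(y(t))=g+O(t)$. Recall that the projection $b$ satisfies
$$\langle g-b,b\rangle=0,\qquad\langle g-b,\xi\rangle\le0\quad\text{for }\xi\in\mathcal C .$$

Repeat the energy computation with the initial velocity of each cluster subtracted. Since $|\dot\xi(t)|=|\dot q(t)-\dot q(0)|$ almost everywhere, it gives
$$\tfrac12|\dot\xi(t)|^2=\langle g,\xi(t)\rangle+O(t^3)\le|b|\,|\xi(t)|+O(t^3).$$
Let $M=\sup_{0<t\le h}2|\xi(t)|/t^2$, which is finite. Then $|\dot\xi(t)|^2\le(|b|M+Ch)t^2$. Integration gives $M^2\le|b|M+Ch$, so
$$M\le|b|+\sqrt{Ch}. \tag{8}$$

Next write $\langle b,y\rangle=b_nY_n-\sum_{r<n}(b_{r+1}-b_r)Y_r$. Within a cluster $b_{r+1}-b_r\ge0$, and between clusters (7) is an equality. Hence $\langle b,\xi\rangle''\ge\langle b,G(y)\rangle=|b|^2+O(t)$, and
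$$\langle b,\,2\xi(h)/h^2\rangle\ge|b|^2-Ch. \tag{9}$$
Together, (8) and (9) give $|2\xi(h)/h^2-b|^2=O(\sqrt h)$, with a constant that does not depend on the motion. $\square$

### 3.5 A common density: proof of Proposition 2

Two consecutive emissions randomize both the position and the velocity of a pulse. The same device is used for independent flights in [13, 19]. Here the pulses interact, and we make the interaction small by working at high speed.

Measure time in units of $\delta$. Velocities are then multiplied by $\delta$, and forces by $\varepsilon=\delta^2$. For $\varepsilon=0$ the pulses move freely.

Choose $q_1^*<\dots<q_N^*$ in $(0,L)$ so that the numbers $q_i^*+q_k^*$, $i\le k$, are distinct. Let $z^*$ be the state with these positions and with all rescaled velocities equal to $L$. Take $\varepsilon=0$ and all emitted speeds equal to $L$. During $[0,2]$ each pulse then hits the right wall and the left wall once each, and at time $2$ the state is again $z^*$. All contacts are transversal and occur at distinct times in $(0,2)$.

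By the implicit function theorem, near this trajectory the state at time $2$ is a $C^1$ function of the initial state, of $\varepsilon$, and of the $2N$ emitted speeds. For $\varepsilon=0$, a pulse that first hits a wall at time $\tau$ and is emitted with speeds $s$ and $s'$ has final position and velocity
$$\big(s'(2-\tau-L/s),\ s'\big).$$
The Jacobian of this pair with respect to $(s,s')$ is $s'L/s^2\neq0$.

The inverse function theorem with parameters now gives $\varepsilon_0>0$ and bounded open neighborhoods $O_0$ and $O$ of $z^*$ with the following property. For $\varepsilon\le\varepsilon_0$ and every initial state in $O_0$, a fixed small neighborhood of $(L,\dots,L)$ in the space of emitted speeds is mapped diffeomorphically, with bounded Jacobian, onto a set containing $O$. For fixed $\delta$, the joint density of these speeds is bounded below on that neighborhood. Thus, in the original time units,
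$$\mathcal P^{2\delta}(z,\cdot)\ge\eta_\delta\,\mathrm{Leb}(\,\cdot\cap O),\qquad z\in O_0\cap\Omega, \tag{10}$$
with $\eta_\delta>0$.

Now let all initial speeds be at least $S=1/\delta$. Use the shuttling rule to make pulse $i$ follow $Z(t+\delta q_i^*/L)$. At time $t_1=2k\delta$, for a large fixed integer $k$, the rescaled state is within $O(\delta)$ of $z^*$. With the translates $Z(t-\delta q_i^*/L)$, it is within $O(\delta)$ of $Rz^*$ instead.

Fix $\delta$ so small that these states lie in $O_0$ and $RO$, respectively, and that $\delta^2\le\varepsilon_0$. Lemma 1(a) and (10) give the proposition, with $t_2=t_1+2\delta$. $\square$

## 4 Heat flux

In this section $n$ denotes an integer time. Let $W(z)=1+\sum_iv_i^2$. By (2), each incoming speed is controlled by the previous emitted speed of the same pulse, or by its initial speed. Therefore
$$|Q_t|\le C\big(W(\Phi_0)+\Sigma_t\big). \tag{11}$$
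By Lemma 1(b) and the Markov property, $\sup_z\mathbb E_ze^{c\Sigma_n}<\infty$ for every $n$, and $\mathcal P^1W$ is bounded.

**Proof of Theorem 2.** Put $\varphi(z)=\mathbb E_zQ_1$ and $J=\mu(\varphi)$. Then $|\varphi|\le CW$. By (1), the series
$$\chi=\sum_{k\ge0}\mathcal P^k(\varphi-J)$$
converges, and $|\chi|\le CW$. Under $\mathbb P_\mu$,
$$M_n=Q_n-nJ+\chi(\Phi_n)-\chi(\Phi_0) \tag{12}$$
is a martingale with stationary, ergodic, square-integrable increments. Let $\sigma^2=\mathbb E_\mu M_1^2$.

The central limit theorem for such martingales [2] states that $M_n/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$. The same then holds for $(Q_n-nJ)/\sqrt n$. To treat another initial distribution, apply this to $Q_n-Q_k$, use (1) at time $k$, and let $k\to\infty$ after $n\to\infty$.

*The variance is positive.* If $\sigma=0$, then (12) gives, $\mathbb P_\mu$-almost surely,
$$|Q_n-nJ|\le C\big(W(\Phi_0)+W(\Phi_n)\big). \tag{13}$$
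Take $S$ large. Consider the event that all initial speeds are at most $S$, and that up to time $n$ the left wall emits speeds in $[2S,2S+1]$ and the right wall emits speeds in $[S,S+1]$. It has positive probability by Lemma 1(a).

On this event all speeds stay below $3S$. Every pulse that has hit a wall crosses the box on each later flight, and at least one pulse does so from time $T_0$ on. Apart from the first hit of each pulse, every hit of the right wall delivers heat at least $S^2$. Hence
$$Q_n\ge cS^3(n-T_0-1)-CS^2 .$$
For $S$ with $cS^3>|J|+1$, this contradicts (13) when $n$ is large. Assertion 1 is proved.

*The sign of $J$.* By (3),
$$\mathbb E_\nu e^{-\Delta Q_n}=1. \tag{14}$$
If $\Delta>0$, it follows that $\mathbb P_\nu(Q_n\le-\sqrt n)\le e^{-\Delta\sqrt n}$. If $J\le0$, assertion 1 would keep this probability away from zero. So $J>0$. In the same way $J<0$ when $\Delta<0$. The case $\Delta=0$ is covered below.

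*The Green–Kubo formula.* The derivation of linear response from an identity such as (14) follows [9]. What has to be justified is the exchange of the limits $\Delta\to0$ and $n\to\infty$. We indicate the dependence on $\Delta$ by an index. By (3), $\nu$ is invariant when $\Delta=0$.

On $[0,n]$ the law $\mathbb P^\Delta_\nu$ has the density
$$\Lambda_n=\prod(1+\Delta/\beta_-)\,e^{-\Delta s^2/2}$$
with respect to $\mathbb P^0_\nu$, the product being over the speeds emitted by the right wall. Since $|\log\Lambda_n|\le C|\Delta|\Sigma_n$, we have $\Lambda_n=1+O(\Delta)$ in $L^2$ for fixed $n$. In particular,
$$|(\nu\mathcal P^1_\Delta-\nu)(\phi)|\le C|\Delta|\qquad\text{whenever }|\phi|\le W .$$
Also $|\mathcal P_\Delta^k\chi_\Delta-\mu_\Delta(\chi_\Delta)|\le Ce^{-ck}W$, uniformly for small $\Delta$. The process (12) is a martingale under $\mathbb P_\nu^\Delta$ as well, so
$$\big|\mathbb E_\nu^\Delta Q_n-nJ_\Delta\big|=\Big|\sum_{k<n}(\nu\mathcal P^1_\Delta-\nu)(\mathcal P^k_\Delta\chi_\Delta)\Big|\le C|\Delta|, \tag{15}$$
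with $C$ independent of $n$.

By (11), for fixed $n$ the variable $|Q_n|$ has an exponential moment under $\mathbb P^\Delta_\nu$ that is bounded for small $\Delta$. We may therefore expand (14), and obtain
$$\mathbb E^\Delta_\nu Q_n=\tfrac12\Delta\,\mathbb E^0_\nu Q_n^2+O_n(\Delta^2).$$
Letting $\Delta\to0$ gives $\mathbb E_\nu^0Q_n=0$. Thus $J_0=0$, which completes assertion 2. Combining the expansion with (15) gives
$$\limsup_{\Delta\to0}\Big|\frac{J_\Delta}{\Delta}-\frac{\mathbb E_\nu^0Q_n^2}{2n}\Big|\le\frac Cn .$$
By (12), $\mathbb E^0_\nu Q_n^2/n\to\sigma_0^2$, and assertion 3 follows. $\square$
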